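\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{imptheorem}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\Ah}{\widehat{\bv{A}}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
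\DeclareMathOperator{\sign}{sign}

\title{Exponential quantum advantage for low-rank linear systems\\ with missing entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the task of sampling from the solution $\bv{x}^*:=\bv{A}^+\bv{b}$ of an $n\times n$ low-rank linear system when only noisy entries of $\bv{A}$ at random positions are observed.
If a constant fraction of the entries is observed, quantum-inspired algorithms rule out a superpolynomial quantum speedup.
We prove that this fails when the observations are sparse.
On random systems with rank and condition number $O(\log n)$ and $n\polylog(n)$ observed entries, a quantum algorithm with QRAM makes $\polylog(n)$ queries, while every classical algorithm with sample and query access makes $\Omega(\sqrt n)$.
There is also a separation that uses no QRAM and assumes nothing about classical data structures.
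If the observations arrive in a stream, then $O(\log n)$ qubits and $\polylog(n)$ bits suffice, while every classical algorithm needs $n^{1/9}/\polylog(n)$ bits of memory.
Both lower bounds are unconditional.
They apply to a standard random factor model with an arbitrary spectrum, and are governed by the error of a Krylov method after $O(\log n)$ steps.
\end{abstract}

\section{Introduction}

This paper concerns consistent linear systems
\begin{equation}\label{eqn:system}
\bv{A}\bv{x}=\bv{b},\qquad \bv{A}\in[-1,1]^{n\times n},\qquad \bv{b}\in[-1,1]^n,\qquad \bv{0}\ne\bv{b}\in\range(\bv{A}),
\end{equation}
in which $\bv{A}$ has low rank and is only partly observed.
The object of interest is the minimum norm solution $\bv{x}^*=\bv{A}^+\bv{b}$.

When all of $\bv{A}$ is held in a suitable data structure, the cost of sampling from $\bv{x}^*$ is well understood.
It is controlled by $\kappa_\F:=\|\bv{A}\|_\F\|\bv{A}^+\|$ and $\kappa:=\|\bv{A}\|\|\bv{A}^+\|$, and not by the dimension.
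Quantum algorithms have cost nearly linear in $\kappa_\F$ \cite{CGJ19}.
Classical \emph{quantum-inspired} algorithms, such as that of Chen, Kim, Ray, Chakrabarti, Herman, and Kumar \cite{CKR25}, have cost $\kappa_\F^4\poly(\kappa,1/\varepsilon)$.
At fixed $\kappa$ and small fixed $\varepsilon$, the fourth power cannot be improved \cite{CHKO26}.
These results are the basis for the view that low-rank linear algebra on classical data offers no exponential quantum advantage.

However, the low-rank matrices that motivated the subject, such as tables of users and products, are mostly unobserved.
A quantum-inspired algorithm reads the entries where a few chosen rows meet a few chosen columns, and in a sparsely observed matrix those entries are missing.
We show that this obstacle is inherent for classical algorithms and absent for quantum ones.

\paragraph{Notation.}
We write $\|\cdot\|$ for Euclidean and spectral norms, $\|\cdot\|_\F$ for the Frobenius norm, and $\|f\|_q:=(\E|f|^q)^{1/q}$.
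Each occurrence of $\const$ stands for some absolute constant, and $\widetilde O$ hides powers of logarithms of the parameters.
A position $(i,j)$ is regarded as an edge between row $i$ and column $j$ of a bipartite graph, in which a repeated position counts as a cycle.

\subsection{Access models and goal}

We consider the sampling task that is common to quantum and quantum-inspired solvers.

\begin{problem}\label{problem}
Output a column index $j$ whose law is close to the distribution $\mathcal{D}_{\bv{x}^*}(j):=|x_j^*|^2/\|\bv{x}^*\|^2$.
The \emph{error} of an algorithm on $(\bv{A},\bv{b})$ is the total variation distance between $\mathcal{D}_{\bv{x}^*}$ and the law of its output, taken over the observations and its own randomness.
\end{problem}

An \emph{observation} at $(i,j)$ is a random sign $Y\in\{\pm1\}$ with mean $A_{ij}$, as in one-bit matrix completion \cite{DPVW14}.
Observations are independent given $\bv{A}$.
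Algorithms are told a number
\begin{equation}\label{eqn:nu}
\nu\ \ge\ \max\{n\|\bv{A}^+\|,\ \sqrt n/\|\bv{b}\|\}.
\end{equation}
A complete table of observations has Frobenius norm $n$, so $\nu$ plays the role of $\kappa_\F$.
In particular, $\operatorname{rank}(\bv{A})\le\nu^2$.

\begin{assumption}[Sample and query access]\label{asm:sq}
Each position is observed independently with probability $p$.
The matrix $\Ah\in\{0,\pm1\}^{n\times n}$ holds the observations, and is zero elsewhere.
With one query, a classical algorithm can
\begin{itemize}[itemsep=0pt]
\item read an entry of $\Ah$, or the norm of a row or column;
\item sample a row or column in proportion to its squared norm; or
\item sample an entry of a given row or column in proportion to its square.
\end{itemize}
It may read all of $\bv{b}$ for free.
A quantum algorithm has the usual QRAM counterparts: reversible entry and norm queries, and unitaries (with inverses) that prepare the normalized rows and columns of $\Ah$ and the vector $\bv{b}/\|\bv{b}\|$.
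\end{assumption}

This is the model of \cite{CHKO26}, and it includes the access used in \cite{CKR25}.
The second model has no data structure at all.

\begin{assumption}[Streaming access]\label{asm:stream}
The algorithm receives $Kn$ independent samples $(i,j,Y,b_i)$, one at a time, where $(i,j)$ is uniform and $Y$ is a fresh observation at $(i,j)$.
A classical algorithm keeps $S$ bits from one sample to the next and computes its output from the final $S$ bits.
Its running time is unlimited, and at every step it may consult the time, all of $\bv{b}$, and a random string.
A quantum algorithm sees only the samples.
\end{assumption}

\subsubsection{Random low-rank systems}

Our lower bounds hold on average over a random factor model.

\begin{definition}\label{def:model}
Fix $r\le n$, a number $\theta\le1/8$, an invertible \emph{core} $\bv{C}\in\mathbb{R}^{r\times r}$ with $\|\bv{C}\|\le\theta$, and a unit vector $\boldsymbol{\beta}\in\mathbb{R}^r$.
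Draw $\bv{u}_1,\dots,\bv{u}_n,\bv{v}_1,\dots,\bv{v}_n$ independently and uniformly from the unit sphere in $\mathbb{R}^r$, and set
\[
A_{ij}:=\bv{u}_i^\T\bv{C}\bv{v}_j,\qquad b_i:=\bv{u}_i^\T\boldsymbol{\beta}.
\]
The \emph{average error} of an algorithm is the expectation of its error over this draw.
For $1\le k<r$, let $\alpha_k\in[0,\pi/2]$ be the angle between $\bv{C}^{-1}\boldsymbol{\beta}$ and the Krylov space
\[
\mathcal{K}_k:=\operatorname{span}\{(\bv{C}^\T\bv{C})^a\bv{C}^\T\boldsymbol{\beta}:0\le a<k\}.
\]
\end{definition}

Thus $\sin\alpha_k$ is the smallest relative error that $k$ Krylov steps can achieve on the $r\times r$ system with matrix $\bv{C}$ and right-hand side $\boldsymbol{\beta}$.
Classical algorithms are allowed to know $\bv{C}$ and $\boldsymbol{\beta}$.

\subsection{Past work}

Kerenidis and Prakash \cite{KP17} gave a quantum algorithm for subsampled low-rank matrices, and Tang \cite{Tan19} matched it classically up to a polynomial.
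Her approach was extended to singular value transformation \cite{CGL22,BT24} and sharpened for linear systems \cite{GST22,CKR25}.
All of these algorithms pay for the ratio of the Frobenius norm to the relevant singular values.
For $\Ah$ this ratio is about $\nu/\sqrt p$.
Dequantization is therefore efficient when $p$ is constant, even with noise, and it deteriorates as $p\to0$.
The lower bounds of \cite{MS25,CHKO26} concern fully observed matrices, and are respectively quadratic and quartic in the Frobenius norm.

Exponential query separations are known for sparse matrices of high rank.
They go back to the glued trees of \cite{CCD03}, and include linear systems \cite{GL24} and general matrix functions \cite{MS24}.
In those results a designed sparsity pattern, or an embedded quantum circuit, is the source of hardness.
Here the pattern is uniformly random and carries no information, and the underlying matrix has logarithmic rank.

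Exponential advantages in streaming space are known for hidden matching \cite{GKK07} and maximum directed cut \cite{KPV24}.
The closest result is that of Zhao et al.\ \cite{ZZN26}, who obtain such advantages for linear systems and learning tasks from random samples.
To our knowledge their hard matrices are also sparse and of high rank.
The following question thus appears to have been open.

\begin{quote}
\textbf{Question:} \textit{Can a quantum computer have an exponential advantage in solving a low-rank linear system given by classical data?}
\end{quote}

\subsection{Main result and technical overview}

With missing entries the answer is yes, in both models.

\begin{theorem}\label{thm:main}
There is an instance of Definition~\ref{def:model} with rank $r=O(\log n)$, and with $\kappa=O(\log n)$ with probability $1-o(1)$, for which the following hold for every fixed $\varepsilon>0$ and all large $n$.
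\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Under Assumption~\ref{asm:sq} with $pn\ge\const\cdot\varepsilon^{-2}\log^5n$, a quantum algorithm attains average error $\varepsilon$ with $\polylog(n)$ queries.
Every classical algorithm with average error at most $0.3$ makes $\Omega(\min\{1/p,\sqrt n\})$ queries.
\item Under Assumption~\ref{asm:stream} with a suitable $K=\polylog(n)$, a quantum algorithm attains average error $\varepsilon$ with $O(\log n)$ qubits and $\polylog(n)$ bits.
For every $K=\polylog(n)$, every classical algorithm with average error at most $0.3$ uses at least $n^{1/9}/\polylog(n)$ bits.
\end{enumerate}
\end{theorem}

This follows from three more general statements.

\paragraph{Quantum algorithms.}
The upper bounds hold for every system \eqref{eqn:system}, and they combine known tools.
With QRAM we use the block encoding of a sparse matrix \cite{KP20,GSLW19}, whose normalization is the row sum and so cancels the factor $p$.
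In a stream we apply a small rotation for each sample, as in \cite{Cam19,ZZN26}.

\begin{theorem}\label{thm:quantum}
Let $0<\varepsilon<1/2$.
Problem~\ref{problem} can be solved with error $\varepsilon$ by a quantum algorithm
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item under Assumption~\ref{asm:sq} with $\widetilde O(\nu^3)$ queries, if $pn\ge\const\cdot\nu^2\varepsilon^{-2}\log n$;
\item under Assumption~\ref{asm:stream} with $K=\poly(\nu/\varepsilon)$, $O(\log n)$ qubits, and $\poly(\nu/\varepsilon,\log n)$ bits.
\end{enumerate}
\end{theorem}

\paragraph{Classical queries.}
After bidiagonalizing the core, the latent coordinates form a chain that starts at $\bv{b}$.
Each observation can be viewed as pure noise with probability at least $1-\theta$, and otherwise as revealing one link of the chain.
To learn about the part of the solution outside $\mathcal{K}_k$, an algorithm needs a path of $2k-1$ informative observations.
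The entries it discovers form a forest, which has few paths.
This is a percolation argument in the tradition of \cite{EKPS00,PW20}.

\begin{theorem}\label{thm:query}
In Definition~\ref{def:model}, under Assumption~\ref{asm:sq} with $pn\ge24\log n$, every classical algorithm making at most $T$ queries has average error at least
\[
\frac{\sin2\alpha_k}{\pi}-\const\cdot\Big(T(2\theta)^{2k-1}+pT+\frac{T^2}{n}+\frac r{\sqrt n}\Big)\qquad\text{for every }1\le k<r.
\]
\end{theorem}

\paragraph{Classical memory.}
A streaming algorithm can mix all of its samples, so it does not literally explore a forest.
We cut the stream into batches and show that what is remembered about a batch amounts to $O(S)$ explicit samples, up to a likelihood factor very close to one.
The explicit samples are chosen by the density-restoring partition of \cite{GPW17}; related decompositions are used for streaming lower bounds in \cite{FMW25}.
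There is one real exception.
Since $\bv{b}$ is public, the algorithm can learn linear sketches of the first hidden coordinate.
We therefore treat the first two links of the chain separately.

\begin{theorem}\label{thm:memory}
In Definition~\ref{def:model}, under Assumption~\ref{asm:stream} with $K\ge1$ and $S\ge\log_2n$, every classical algorithm has average error at least
\[
\frac{\sin2\alpha_k}{\pi}-\const\cdot\Big(\sqrt n\,(4\theta)^{2k-1}+\frac{K^2(Sr)^{3/2}}{n^{1/6}}\Big)\qquad\text{for every }1\le k<r.
\]
\end{theorem}

\paragraph{Putting it together.}
Let $r=2k$, let $\boldsymbol{\beta}=\bv{e}_1$, and let $\bv{C}$ have $\theta/2$ on the diagonal and $-\theta/2$ directly below it.
Then $\|\bv{C}\|\le\theta$ and $\|\bv{C}^{-1}\|\le2r/\theta$.
The vector $\bv{C}^{-1}\boldsymbol{\beta}$ is constant and $\mathcal{K}_k=\operatorname{span}\{\bv{e}_1,\dots,\bv{e}_k\}$, so $\alpha_k=\pi/4$.
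By Lemma~\ref{lem:typical} below, with probability at least $1-8r^2/n$ we have $\kappa\le6r$ and may take $\nu=4r^2/\theta$.
Now choose $\theta=1/8$ and $k=\lceil\log_2n\rceil$, so that $(4\theta)^{2k-1}\le2/n^2$.
Since $1/\pi>0.3$, Theorems~\ref{thm:quantum}, \ref{thm:query}, and~\ref{thm:memory} give Theorem~\ref{thm:main}.

\begin{remark}
Keep $r$ fixed in this example and let $\theta\to0$, with $1/p$ and $pn$ sufficiently large.
The quantum cost is $\widetilde O(\nu^3)$ and the classical cost is $\Omega(\nu^{r-1})$.
So the speedup exceeds any given polynomial already at constant rank and constant condition number.
\end{remark}

\section{Analysis}

Section~\ref{sec:forest} contains the argument shared by the two lower bounds, which are proved in Sections~\ref{sec:query} and~\ref{sec:memory}.
Section~\ref{sec:quantum} treats the quantum algorithms.
The preliminary lemmas are proved in Appendix~\ref{sec:deferred}.

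\subsection{Analysis of forests}
\label{sec:forest}

The law of the latent vectors is rotation invariant.
By Golub--Kahan bidiagonalization \cite{GK65}, we may therefore assume that $\boldsymbol{\beta}=\bv{e}_1$ and that $\bv{C}$ is lower bidiagonal.
If one of the first $k-1$ subdiagonal entries vanishes, then $\alpha_k=0$ and there is nothing to prove.
Otherwise $\mathcal{K}_k=\operatorname{span}\{\bv{e}_1,\dots,\bv{e}_k\}$.
We have
\begin{equation}\label{eqn:bidiag}
A_{ij}=\sum_{a=1}^rC_{aa}\,u_{ia}v_{ja}+\sum_{a=1}^{r-1}C_{a+1,a}\,u_{i,a+1}v_{ja}.
\end{equation}
Assign \emph{level} $2a-2$ to the sign of $u_{ia}$, and level $2a-1$ to the sign of $v_{ja}$.
Throughout, we condition on the absolute values of all latent coordinates and on the signs of level $0$.
These determine $\bv{b}$.
The remaining signs, collected in a vector $z$, are independent and uniform.
For a position $e=(i,j)$, equation \eqref{eqn:bidiag} becomes
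\begin{equation}\label{eqn:links}
A_e=\sum_{t=1}^{2r-1}w_e^t\,z_e^t,\qquad \sum_t|w_e^t|\le\theta.
\end{equation}
Here the $w_e^t$ are constants, and the \emph{link} $z_e^t$ is the product of the two signs of levels $t-1$ and $t$ that belong to row $i$ and column $j$.
The inequality holds because taking absolute values of the entries does not change the norm of a bidiagonal matrix.

Let $\boldsymbol{\xi}:=\bv{C}^{-1}\boldsymbol{\beta}/\|\bv{C}^{-1}\boldsymbol{\beta}\|$.
We test the output of an algorithm with the function
\[
\phi(\bv{v}):=\sign\Big(\sum_{a\le k}\xi_av_a\Big)\cdot\sign\Big(\sum_{a>k}\xi_av_a\Big).
\]

\subsubsection{Preliminary lemmas}

\begin{lemma}\label{lem:typical}
With probability at least $1-8r^2/n$, we have $n\|\bv{A}^+\|\le2r\|\bv{C}^{-1}\|$, $\|\bv{A}\|\le\frac{3n}{2r}\|\bv{C}\|$, and $\|\bv{b}\|^2\ge\frac n{2r}$.
\end{lemma}

\begin{lemma}\label{lem:test}
An algorithm with output $j$ has average error at least
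\[
\frac{\sin2\alpha_k}\pi-\frac12\big|\E\,\phi(\bv{v}_j)\big|-\const\cdot\frac r{\sqrt n}.
\]
\end{lemma}

\subsubsection{Main bound}

It remains to show that $\phi(\bv{v}_j)$ is nearly unbiased given what the algorithm has seen.
The function $\Lambda$ in the next lemma is needed only for streaming algorithms.

\begin{lemma}\label{lem:forest}
Let $\mathcal{T}$ be a forest of at most $T$ positions, and let $j$ be a column.
For $e\in\mathcal{T}$ let $f_e(z)=1+\sum_tc_e^tz_e^t$, where $\sum_t|c_e^t|\le\vartheta<1$.
Let $\mu$ be a probability distribution on $z$ proportional to $\Lambda(z)\prod_{e\in\mathcal{T}}f_e(z)$, where $\Lambda\ge0$.
Given $\delta\ge0$, call $z$ \emph{flat} if $\Lambda(z')\ge(1-\delta)\Lambda(z)$ whenever $z'$ is obtained from $z$ by negating signs of level at least $3$ that belong to $j$ or to vertices of $\mathcal{T}$.
Then
\[
\big|\E_\mu\,\phi(\bv{v}_j)\big|\le T(2\vartheta)^{2k-1}+\delta+\mu(z\text{ is not flat}).
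\]
\end{lemma}

\begin{proof}
Write each factor as a sum of nonnegative terms,
\[
f_e(z)=\Big(1-\sum_t|c_e^t|\Big)+\sum_t\big(|c_e^t|+c_e^tz_e^t\big).
\]
Expanding the product extends $\mu$ to a joint law of $z$ and labels $\ell(e)\in\{0,1,\dots,2r-1\}$, where label $0$ selects the first term.
Call $e$ \emph{open} if $\ell(e)\ne0$.
Given $z$, the labels are independent, and each edge is open with probability at most $1-\frac{1-\vartheta}{1+\vartheta}\le2\vartheta$.
A path in $\mathcal{T}$ that starts at $j$ is determined by its last edge.
So, except with probability $T(2\vartheta)^{2k-1}$, no open path with $2k-1$ edges starts at $j$.

Fix labels with this property.
Form a graph on the signs by joining, for each open $e$, the two signs in the link $z_e^{\ell(e)}$.
Let $\mathcal{C}$ be the set of signs connected to the sign of some $v_{ja}$ with $a>k$.
Each position contributes at most one edge to this graph, so a path in it projects to a walk in $\mathcal{T}$ with no repeated edge.
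As $\mathcal{T}$ is a forest, this walk is an open path.
If it starts at $j$, then it never returns to $j$ and has at most $2k-2$ edges.
Each edge changes the level by one, and $v_{ja}$ has level at least $2k+1$ for $a>k$.
Hence all signs in $\mathcal{C}$ have level at least $3$, and $\mathcal{C}$ contains no sign of $v_{ja}$ with $a\le k$.

Let $\iota$ negate the signs in $\mathcal{C}$ and keep the labels.
This involution preserves every selected link and negates $\phi(\bv{v}_j)$.
It changes the probability of a configuration $\omega=(z,\ell)$ only through $\Lambda$.
The configurations with no long open path therefore contribute to the expectation at most
\[
\frac12\sum_\omega|\mu(\omega)-\mu(\iota\omega)|=\sum_\omega\big(\mu(\omega)-\mu(\iota\omega)\big)_+\le\delta+\mu(z\text{ is not flat})
\]
in absolute value.
\end{proof}

\subsection{Analysis of classical queries}
\label{sec:query}

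We give the algorithm the number of observations in every row and column, which we call the \emph{degrees}.
Norm queries and sampling by norms are then free.
A query now either reads an entry of $\Ah$, or returns a uniformly random observed position in a given row or column together with its value.

\begin{lemma}\label{lem:cycles}
Let $pn\ge24\log n$.
For every $\bv{A}$, the observed positions discovered in $T$ queries form a forest, except with probability $\const\cdot(pT+T^2/n+1/n^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Condition on the set of observed positions, the random choices of the algorithm and of the oracle, and the values returned.
These determine the output $j$ and the set $\mathcal{T}$ of discovered positions.
By Bayes' rule, the conditional law of $z$ is proportional to $\prod_{e\in\mathcal{T}}(1+Y_eA_e)$.
If $\mathcal{T}$ is a forest, then \eqref{eqn:links} and Lemma~\ref{lem:forest} with $\Lambda=1$ and $\delta=0$ bound the conditional mean of $\phi(\bv{v}_j)$ by $T(2\theta)^{2k-1}$ in absolute value.
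Lemmas~\ref{lem:cycles} and~\ref{lem:test} finish the proof.
\end{proof}

\subsection{Analysis of classical memory}
\label{sec:memory}

Fix the random string of the algorithm.
Split \eqref{eqn:links} as $A_e=A_e^\sh+A_e^\dep$, where $A_e^\sh$ contains the links $t=1,2$ and $A_e^\dep$ contains the others.
Then $A_e^\sh$ involves only levels at most $2$, and $A_e^\dep$ involves only levels at least $2$.
We generate each sample by first tossing a fair coin, hidden from the algorithm, that declares it \emph{shallow} or \emph{deep}.
Its observation then has mean $2A_e^\sh$ or $2A_e^\dep$ respectively.
This does not change the law of the stream.

Consider a batch of $m\le n$ consecutive samples, and let $D$ be the set of indices of its deep samples.
Let $X^\sh$ consist of $D$ and the shallow samples.
The deep samples form a point $X=(e_s,Y_s)_{s\in D}$ of $\Sigma^D$, where $\Sigma:=\{1,\dots,n\}^2\times\{\pm1\}$.
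Let $Q$ be the uniform measure on $\Sigma^D$.
Given $z$ and $X^\sh$, the density of $X$ with respect to $Q$ is $\prod_{s\in D}(1+2Y_sA^\dep_{e_s})$.

\subsubsection{Preliminary lemmas}

Given $X^\sh$ and the memory state at the start of the batch, the state at its end partitions $\Sigma^D$ into at most $2^S$ sets.
We refine this partition.

\begin{lemma}\label{lem:cells}
Every partition of $\Sigma^D$ into at most $2^S$ sets has a refinement into \emph{cells} with the following properties.
Each cell $\mathcal{X}$ has a set $I\subseteq D$ of \emph{fixed} samples on which all of its elements agree, and
\begin{equation}\label{eqn:dense}
Q(X_{I'}=x\mid\mathcal{X})\le(2/|\Sigma|)^{|I'|}\qquad\text{for all }I'\subseteq D\setminus I\text{ and }x\in\Sigma^{I'}.
\end{equation}
Call $\mathcal{X}$ \emph{regular} if $|I|\le4S$ and $Q(\mathcal{X})\ge2^{-24S^2}$.
The other cells have total $Q$-measure at most $2^{1-3S}$.
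\end{lemma}

The likelihood of a cell factors as $\Pr[X\in\mathcal{X}\mid z,X^\sh]=Q(\mathcal{X})\,\Phi(z)F(z)$, where
\begin{equation}\label{eqn:factor}
\Phi(z):=\prod_{s\in I}(1+2Y_sA^\dep_{e_s}),\qquad
F(z):=\E_Q\Big[\prod_{s\in D\setminus I}(1+2Y_sA^\dep_{e_s})\ \Big|\ \mathcal{X}\Big].
\end{equation}
Let $\Psi_h(z)$ be the maximum of $|F(z')-1|$ over all $z'$ that differ from $z$ in at most $h$ signs.
The next lemma says that the samples which are not fixed carry almost no information.

\begin{lemma}\label{lem:flat}
Suppose that $h\le\sqrt n$ and $mSr\le n/1000$.
For a regular cell and uniform $z$,
\[
\|\Psi_h\|_{4S}\le\const\cdot\frac mn\Big(\frac{S^{3/2}}{m^{1/4}}+h\sqrt{\frac{Sr}n}+\frac{mS^2r^2}n\Big).
\]
\end{lemma}

Call a batch \emph{tame} if its positions form a forest that contains no path with six edges.

\begin{lemma}\label{lem:tame}
For uniform $z$, we have $\Pr[X=x\mid X^\sh]=Q(x)$ whenever the batch $(X^\sh,x)$ is tame.
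\end{lemma}

\subsubsection{Main bound}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Put $\eta:=K^2(Sr)^{3/2}n^{-1/6}$.
We may assume that $\eta$ is below a small absolute constant, since otherwise the claim is vacuous.
Then $n$ is large and $KSr\le n^{1/9}$.
Set
\[
m:=\lceil n^{2/3}\rceil,\qquad R:=\lceil Kn/m\rceil\le2Kn^{1/3},\qquad w:=110\,KSn^{1/3},\qquad h:=2rw.
\]
Cut the stream into $R$ batches of $m$ samples, padding the last batch with samples that the algorithm ignores.
The hypotheses of Lemma~\ref{lem:flat} hold.
Let $\delta_1$ be twice the bound in that lemma.
Since $Rm/n\le4K$,
\begin{equation}\label{eqn:delta1}
R\,\delta_1\le\const\cdot K\Big(\frac{S^{3/2}}{n^{1/6}}+\frac{K(Sr)^{3/2}}{n^{1/6}}+\frac{S^2r^2}{n^{1/3}}\Big)\le\const\cdot\eta,
\end{equation}
and in particular $\delta_1\le1$.

The \emph{transcript} records $X^\sh$ and the cell of every batch.
It determines all states between batches, and hence the output $j$.
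Let $\mathcal{T}$ be the collection of positions of all fixed samples.
If all cells are regular, then $\mathcal{T}$ has at most $4SR\le\sqrt n$ edges, and its vertices together with $j$ number at most $w$.
We bound the probability of three kinds of failure.
In each case it is enough to consider a batch before which no failure has occurred.

\paragraph{The positions.}
Let $W$ be the set of endpoints of the samples fixed in earlier batches, so $|W|\le w$.
We require that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item the batch is tame, and contains no path joining two distinct vertices of $W$;
\item at most $48n^{1/3}$ shallow samples share their column with another shallow sample.
\end{enumerate}
The positions of the batch are independent of the past.
A given sequence of $\ell$ positions is realized by distinct samples with probability at most $(m/n^2)^\ell$.
Summing over cycles, paths with six edges, and paths between vertices of $W$, we find that (a) fails with probability at most
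\[
\sum_{\ell\ge2}(m/n)^\ell+2n(m/n)^6+w^2\sum_{\ell\ge1}n^{\ell-1}(m/n^2)^\ell .
\]
The number of samples whose column appeared earlier in the batch is dominated by a binomial variable with mean $m^2/n\le4n^{1/3}$.
The count in (b) is at most twice this number, so by Chernoff's bound (b) fails with probability at most $2^{-24n^{1/3}}$.
Over all batches, these probabilities add up to at most $\const\cdot K^3S^2n^{-1/3}\le\const\cdot\eta$.
If (a) holds in every batch, then $\mathcal{T}$ is a forest.

\paragraph{Irregular cells.}
The state at the start of a batch is correlated with $z$.
We remove this dependence by a union bound.
For each of the $2^S$ possible states, consider the cell that the batch would receive from that state.
This cell is a function of the batch alone, and $z$ has its uniform prior.
By Lemmas~\ref{lem:tame} and~\ref{lem:cells}, the probability that the batch is tame and this cell is irregular is at most $2^{1-3S}$.
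Over all states and batches, the total is at most $2R\cdot4^{-S}\le2/n$.

\paragraph{The factor $F$.}
We also require $\Psi_{rw}(z)\le\delta_1$ in every batch.
Again fix one of the $2^S$ starting states.
Condition on a value of $X^\sh$ satisfying (b), and on a regular cell.
Let $J$ consist of the endpoints of the fixed samples and of the samples counted in (b), so $|J|\le w$.

Consider a shallow sample that is not counted in (b).
Both of its links contain the level-$1$ sign of its column, and that sign appears in no other factor of the likelihood of this batch.
Its factor therefore averages to one.
So the conditional law of the signs of level at least $2$ is proportional to $\pi(z_J)F(z)$, for some $\pi\ge0$ that depends only on the signs belonging to $J$.

Now let $z$ be uniform, and obtain $\tilde z$ from $z$ by resampling the signs belonging to $J$.
Then $\tilde z$ is uniform, is independent of $z_J$, and differs from $z$ in at most $rw$ signs.
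Write $\Psi:=\Psi_h(\tilde z)$.
We have $|F(z)-1|\le\Psi_{rw}(z)\le\Psi$, and $\|\Psi\|_{4S}\le\delta_1/2\le1/2$ by Lemma~\ref{lem:flat}.
The conditional probability that $\Psi_{rw}(z)>\delta_1$ is therefore
\[
\frac{\E\big[\pi(z_J)F(z)\,\mathbf{1}\{\Psi_{rw}(z)>\delta_1\}\big]}{\E[\pi(z_J)F(z)]}
\le\frac{\E\big[(1+\Psi)\,\mathbf{1}\{\Psi>\delta_1\}\big]}{\E[1-\Psi]}
\le\frac{2\,\E(\Psi/\delta_1)^{4S}}{1/2}\le4\cdot2^{-4S}.
\]
Over all states and batches, the total is at most $4R\cdot8^{-S}\le4/n^2$.

\paragraph{Finishing up.}
The probability of any failure is at most $\const\cdot\eta$.
Condition on a transcript in which all cells are regular and $\mathcal{T}$ is a forest.
By \eqref{eqn:factor}, the conditional law of $z$ is proportional to
\[
\Lambda(z)\prod_{e\in\mathcal{T}}(1+2Y_eA_e^\dep),\qquad \Lambda(z):=g(z)\prod_{\text{batches}}F(z).
\]
Here $g$ is the likelihood of all shallow samples, which involves only levels at most $2$.
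Suppose that $\Psi_{rw}(z)\le\delta_1$ in every batch.
Negating signs of level at least $3$ at the vertices of $\mathcal{T}$ and at $j$ then multiplies $\Lambda$ by at least $\big(\frac{1-\delta_1}{1+\delta_1}\big)^R\ge1-2R\delta_1$.
So $z$ is flat with $\delta=2R\delta_1$.
We apply Lemma~\ref{lem:forest} with $\vartheta=2\theta$, average over transcripts, and use \eqref{eqn:delta1} to get
\[
|\E\,\phi(\bv{v}_j)|\le\sqrt n\,(4\theta)^{2k-1}+\const\cdot\eta .
\]
Since $r/\sqrt n\le\eta$, the theorem follows from Lemma~\ref{lem:test}.
\end{proof}

\subsection{Analysis of the quantum algorithms}
\label{sec:quantum}

A \emph{block encoding} of a matrix is a unitary that contains it as a designated submatrix.
If $\bv{B}=\sum_is_i\bv{p}_i\bv{q}_i^\T$ is a singular value decomposition and $f$ is odd, we write $f(\bv{B}):=\sum_if(s_i)\bv{p}_i\bv{q}_i^\T$.

\subsubsection{Preliminary lemmas}

\begin{lemma}\label{lem:solver}
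Let $0<\sigma\le1$ and $\delta:=\varepsilon/100$.
Let $\bv{B}_0$ be a positive multiple of $\bv{A}$ with all nonzero singular values in $[\sigma,1]$.
Suppose we have a block encoding of some $\bv{B}$ with $\|\bv{B}-\bv{B}_0\|\le\delta\sigma$, and can prepare $\bv{b}/\|\bv{b}\|$.
Then Problem~\ref{problem} can be solved with error $\varepsilon/2$, using these operations and their inverses $\widetilde O(\sigma^{-3})$ times and $O(\log n)$ additional qubits.
\end{lemma}

\begin{lemma}\label{lem:evolve}
Let $\bv{H}:=\frac1n\left(\begin{smallmatrix}\bv{0}&\bv{A}\\\bv{A}^\T&\bv{0}\end{smallmatrix}\right)$ and $|\tau|\le1$.
From $N$ samples of the stream, using $\polylog(n)$ gates per sample, one can apply a random unitary $\bv{W}$ with $\|\E\bv{W}-e^{\mathrm{i}\tau\bv{H}}\|\le n/N$.
The same holds for controlled versions, and with $\bv{b}\bv{1}^\T$ in place of $\bv{A}$.
\end{lemma}

\subsubsection{Main bound}

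\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
(i) Let $\Delta:=2pn$, $\bv{B}_0:=\bv{A}/(2n)$, and $\sigma:=1/(2\nu)$.
The entries of $\Ah-p\bv{A}$ are independent, centered, bounded by $2$, and of variance at most $p$.
The matrix Bernstein inequality \cite{Tro12} gives
\[
\Pr\big[\|\Ah-p\bv{A}\|\ge t\big]\le2n\exp\Big(-\frac{t^2/2}{pn+2t/3}\Big).
\]
Take $t=\delta pn/\nu$ and apply Chernoff's bound to the degrees.
Except with probability $\varepsilon/2$, we get $\|\Ah/\Delta-\bv{B}_0\|\le\delta\sigma$, and all degrees lie between $1$ and $\Delta$.

Let $d_i$ and $d_j'$ be the row and column degrees.
With $O(1)$ queries we can prepare, controlled on $i$ or $j$, the states
\[
|L_i\rangle:=|i\rangle\Big(\sum_j\frac{\widehat A_{ij}}{\sqrt\Delta}|j\rangle+\sqrt{1-\frac{d_i}\Delta}\,|\bot\rangle\Big),\qquad
|R_j\rangle:=\Big(\sum_i\frac{\widehat A_{ij}}{\sqrt\Delta}|i\rangle+\sqrt{1-\frac{d'_j}\Delta}\,|\bot\rangle\Big)|j\rangle .
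\]
We can also apply the unitary $\bv{Z}$ that negates $|i\rangle|j\rangle$ exactly when $\widehat A_{ij}=-1$.
Since $\langle L_i|\bv{Z}|R_j\rangle=\widehat A_{ij}/\Delta$, this is a block encoding of $\Ah/\Delta$.
Now apply Lemma~\ref{lem:solver}.

(ii) Suppose first that controlled evolutions $e^{\pm\mathrm{i}\tau\bv{H}}$ are available exactly.
With one ancilla they give a block encoding of $\sin(\tau\bv{H})$, and hence of $\bv{B}:=\sin(\tau\bv{A}/n)$.
Take $\tau:=\sqrt{\delta/\nu}$, $\bv{B}_0:=\tau\bv{A}/n$, and $\sigma:=\tau/\nu$.
Then $\|\bv{B}-\bv{B}_0\|\le\tau^3/6\le\delta\sigma$.

In the same way we obtain a block encoding of $\sin(\bv{b}\bv{1}^\T/n)$.
It maps the uniform superposition to $\sin(\|\bv{b}\|/\sqrt n)\,\bv{b}/\|\bv{b}\|$.
By \eqref{eqn:nu}, this prepares $\bv{b}/\|\bv{b}\|$ with heralded success probability at least $1/(4\nu^2)$.
Lemma~\ref{lem:solver}, with a bounded number of retries for each preparation, gives an algorithm with error $3\varepsilon/4$ that uses $L=\poly(\nu/\varepsilon)$ evolutions.

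Replace each evolution by the random unitary of Lemma~\ref{lem:evolve}, using $N$ fresh samples.
For the analysis only, defer all measurements.
Let $\psi_0$ and $\psi$ be the ideal and actual final states.
The random unitaries are independent and their means are contractions, so $\|\E\psi-\psi_0\|\le Ln/N$.
Both states are unit vectors, and therefore
\[
\E\|\psi-\psi_0\|^2=2-2\operatorname{Re}\langle\psi_0,\E\psi\rangle\le2Ln/N .
\]
With $N=\lceil32Ln/\varepsilon^2\rceil$, the law of the output changes by at most $\varepsilon/4$ in total variation.
In total we use $LN=n\poly(\nu/\varepsilon)$ samples.
The classical memory holds only counters, the current sample, and a description of the ideal circuit.
\end{proof}

\section{Outlook}

Low rank alone does not make a linear system classically easy.
Dequantization also needs the matrix to be densely observed, and by Theorem~\ref{thm:query} a polynomial dependence on $1/p$ is unavoidable.

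The two separations have different scopes.
As usual for quantum-inspired algorithms, the query model does not charge for building the data structure, and it does not let a classical algorithm preprocess all the observations in some other way.
The streaming model has neither caveat, but there the advantage is in space and not in time.

Several questions remain.
A classical algorithm can store the whole stream in $n\polylog(n)$ bits, so the optimal exponent in Theorem~\ref{thm:main}(ii) lies between $1/9$ and $1$.
Our lower bounds use noisy observations and concern sampling; we have not treated exact observations or scalar outputs.
Finally, the quantum algorithms need a right-hand side in the range of $\bv{A}$, so they do not address recommendation for one user with few ratings.

\begin{thebibliography}{CHKO26}
\small
\bibitem[BT24]{BT24} A. Bakshi and E. Tang. An improved classical singular value transformation for quantum machine learning. SODA 2024.
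\bibitem[Cam19]{Cam19} E. Campbell. Random compiler for fast Hamiltonian simulation. Phys. Rev. Lett. 123, 2019.
\bibitem[CCD+03]{CCD03} A. Childs, R. Cleve, E. Deotto, E. Farhi, S. Gutmann, and D. Spielman. Exponential algorithmic speedup by a quantum walk. STOC 2003.
\bibitem[CGJ19]{CGJ19} S. Chakraborty, A. Gily\'en, and S. Jeffery. The power of block-encoded matrix powers. ICALP 2019.
\bibitem[CGL+22]{CGL22} N.-H. Chia, A. Gily\'en, T. Li, H.-H. Lin, E. Tang, and C. Wang. Sampling-based sublinear low-rank matrix arithmetic framework for dequantizing quantum machine learning. J. ACM 69, 2022.
\bibitem[CHKO26]{CHKO26} S. Chakrabarti, D. Herman, J. L. Kim, and G. Ozgul. The quartic gap between quantum and dequantized algorithms for linear algebra is tight. arXiv:2610.42069.
\bibitem[CKR+25]{CKR25} T. Chen, J. L. Kim, A. Ray, S. Chakrabarti, D. Herman, and N. Kumar. A simple analysis of a quantum-inspired algorithm for solving low-rank linear systems. arXiv:2508.13108.
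\bibitem[DPVW14]{DPVW14} M. Davenport, Y. Plan, E. van den Berg, and M. Wootters. 1-bit matrix completion. Information and Inference 3, 2014.
\bibitem[EKPS00]{EKPS00} W. Evans, C. Kenyon, Y. Peres, and L. Schulman. Broadcasting on trees and the Ising model. Ann. Appl. Probab. 10, 2000.
\bibitem[FMW25]{FMW25} Y. Fei, D. Minzer, and S. Wang. Multi-pass streaming lower bounds for approximating Max-Cut. FOCS 2025.
\bibitem[GK65]{GK65} G. Golub and W. Kahan. Calculating the singular values and pseudo-inverse of a matrix. SIAM J. Numer. Anal. 2, 1965.
\bibitem[GKK+07]{GKK07} D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz, and R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.
\bibitem[GL24]{GL24} A. Gr{\o}nlund and K. G. Larsen. An exponential separation between quantum and quantum-inspired classical algorithms for linear systems. Preprint, 2024.
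\bibitem[GPW17]{GPW17} M. G\"o\"os, T. Pitassi, and T. Watson. Query-to-communication lifting for BPP. FOCS 2017.
\bibitem[GSLW19]{GSLW19} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe. Quantum singular value transformation and beyond. STOC 2019.
\bibitem[GST22]{GST22} A. Gily\'en, Z. Song, and E. Tang. An improved quantum-inspired algorithm for linear regression. Quantum 6, 2022.
\bibitem[KP17]{KP17} I. Kerenidis and A. Prakash. Quantum recommendation systems. ITCS 2017.
\bibitem[KP20]{KP20} I. Kerenidis and A. Prakash. Quantum gradient descent for linear systems and least squares. Phys. Rev. A 101, 2020.
\bibitem[KPV24]{KPV24} J. Kallaugher, O. Parekh, and N. Voronova. Exponential quantum space advantage for approximating maximum directed cut in the streaming model. STOC 2024.
\bibitem[MS24]{MS24} A. Montanaro and C. Shao. Quantum and classical query complexities of functions of matrices. STOC 2024.
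\bibitem[MS25]{MS25} N. Mande and C. Shao. Lower bounds for quantum-inspired classical algorithms via communication complexity. Quantum, 2025. arXiv:2402.15686.
\bibitem[O'D14]{OD14} R. O'Donnell. Analysis of Boolean Functions. Cambridge University Press, 2014.
\bibitem[PW20]{PW20} Y. Polyanskiy and Y. Wu. Application of the information-percolation method to reconstruction problems on graphs. Math. Stat. Learn. 2, 2020.
\bibitem[Tan19]{Tan19} E. Tang. A quantum-inspired classical algorithm for recommendation systems. STOC 2019.
\bibitem[Tro12]{Tro12} J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math. 12, 2012.
\bibitem[ZZN+26]{ZZN26} H. Zhao, A. Zlokapa, H. Neven, R. Babbush, J. Preskill, J. McClean, and H.-Y. Huang. Exponential quantum advantage in processing massive classical data. Preprint, 2026.
\end{thebibliography}

\appendix

\section{Deferred proofs}
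\label{sec:deferred}

\subsection{Basic facts}

\begin{imptheorem}[Bonami's inequality; {\cite[Chapter 9]{OD14}}]\label{thm:bonami}
If $f$ is a polynomial of degree at most $d$ in independent uniform signs and $q\ge2$, then $\|f\|_q\le(q-1)^{d/2}\|f\|_2$.
\end{imptheorem}

\begin{imptheorem}[\cite{GSLW19}]\label{thm:qsvt}
For $s,\zeta\in(0,1/2]$ there is an odd real polynomial $P$ of degree $O(s^{-1}\log(1/\zeta))$ with $|P|\le1$ on $[-1,1]$ and $|P(t)-s/(2t)|\le\zeta$ on $[s,1]$.
A block encoding of $P(\bv{B}^\T)$ can be implemented with $O(\deg P)$ uses of a block encoding of $\bv{B}$ and its inverse, and $O(1)$ additional qubits.
\end{imptheorem}

We also need a moment bound that tolerates changing a few signs.

\begin{lemma}\label{lem:forms}
Let $z$ be uniform on $\{\pm1\}^M$, and let $q$ be even with $M\le2^q$.
Let $f(z)=\sum_{a_1,\dots,a_d}c_{a_1\cdots a_d}z_{a_1}\cdots z_{a_d}$ with all $|c_{a_1\cdots a_d}|\le1$, and put $\lambda:=\sqrt{dqM}$.
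Then
\[
\|f\|_q\le\lambda^d,\qquad \Big\|\max_{z'}|f(z')-f(z)|\Big\|_q\le(\lambda+4h)^d-\lambda^d,
\]
where $z'$ ranges over the sign vectors that differ from $z$ in at most $h$ places.
\end{lemma}

\begin{proof}
Every monomial in $z$ has mean $0$ or $1$.
So the $q$-th moment of a form of degree $d'\le d$ with coefficients in $[-1,1]$ is largest when all coefficients equal $1$.
Its norm is therefore at most $\|\sum_az_a\|_{qd'}^{d'}\le\lambda^{d'}$, by Imported Theorem~\ref{thm:bonami} in degree one.

Write $z'=z+y$, where $\sum_a|y_a|\le2h$, and expand $f(z+y)$.
There are $\binom d\ell$ terms in which $\ell$ of the $d$ slots hold $y$.
Each is bounded by $(2h)^\ell$ times the maximum absolute value of $M^\ell$ forms of degree $d-\ell$ in $z$.
That maximum has norm at most $M^{\ell/q}\lambda^{d-\ell}\le2^\ell\lambda^{d-\ell}$.
Summing over $\ell\ge1$ gives the second bound.
\end{proof}

\subsection{Proofs for the random model}

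Let $\bv{U}$ and $\bv{V}$ have rows $\bv{u}_i^\T$ and $\bv{v}_j^\T$, so that $\bv{A}=\bv{U}\bv{C}\bv{V}^\T$ and $\bv{b}=\bv{U}\boldsymbol{\beta}$.
Both have full column rank almost surely, and then $\bv{x}^*=\bv{V}(\bv{V}^\T\bv{V})^{-1}\bv{C}^{-1}\boldsymbol{\beta}$.
The matrix $\boldsymbol{\Gamma}:=\frac rn\bv{V}^\T\bv{V}$ satisfies
\begin{equation}\label{eqn:gram}
\E\|\boldsymbol{\Gamma}-\bv{I}\|_\F^2=\frac1n\,\E\|r\bv{v}_1\bv{v}_1^\T-\bv{I}\|_\F^2\le\frac{r^2}n,
\end{equation}
and the same holds for $\bv{U}$.

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
By \eqref{eqn:gram} and Markov's inequality, except with probability $8r^2/n$ all squared singular values of $\bv{U}$ and $\bv{V}$ lie in $[\frac n{2r},\frac{3n}{2r}]$.
The three bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\gamma:=\|\boldsymbol{\Gamma}-\bv{I}\|$ and $\bv{y}:=\sqrt{r/n}\,\bv{V}\boldsymbol{\xi}$.
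Then $|\|\bv{y}\|^2-1|\le\gamma$.
If $\gamma\le1/2$, the multiple $\sqrt{r/n}\,\bv{V}\boldsymbol{\Gamma}^{-1}\boldsymbol{\xi}$ of $\bv{x}^*$ is within $3\gamma$ of $\bv{y}$, so
\[
\sum_j|\mathcal{D}_{\bv{x}^*}(j)-y_j^2|\le\const\cdot\gamma .
\]
For $\gamma>1/2$ this holds trivially, because the left side is at most $2+\gamma$.
By \eqref{eqn:gram}, the mean of $\phi(\bv{v}_j)$ under exact sampling is thus within $\const\cdot r/\sqrt n$ of $r\,\E[(\boldsymbol{\xi}^\T\bv{v})^2\phi(\bv{v})]$, where $\bv{v}$ is uniform on the sphere.

Let $X_1:=\sum_{a\le k}\xi_av_a$ and $X_2:=\sum_{a>k}\xi_av_a$.
By symmetry $\E[X_1^2\phi]=\E[X_2^2\phi]=0$.
Writing a Gaussian vector as a radius times $\bv{v}$ shows that $r\,\E|v_1v_2|=2/\pi$.
Hence
\[
r\,\E[(X_1+X_2)^2\phi]=2r\,\E|X_1X_2|=\frac4\pi\cos\alpha_k\sin\alpha_k=\frac2\pi\sin2\alpha_k .
\]
Finally, since $|\phi|\le1$, its means under two distributions differ by at most twice their total variation distance.
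\end{proof}

\subsection{Proof of the query lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
If any query is made, we may assume that $p\le1/64$ and $T\le n/64$, since otherwise the claim is vacuous.
Let $s:=pn$.
By Chernoff's bound, all degrees lie in $[s/2,2s]$ except with probability $4/n^2$.
Condition on such degrees, on a complete table of potential observations, on the algorithm's random string, and on the answers so far.
Let $E^+$ and $E^-$ be the positions known to be observed and unobserved, so $|E^+|+|E^-|\le T$.
The graph $G$ of observed positions is uniform among those with the given degrees that contain $E^+$ and avoid $E^-$.

We claim that $\Pr[ij\in G]\le16p$ for $ij\notin E^+$, and prove this by a standard switching argument.
Given $G\ni ij$, choose $i'j'\in G\setminus E^+$ such that neither $ij'$ nor $i'j$ is in $G\cup E^-$.
Replace $ij$ and $i'j'$ by $ij'$ and $i'j$.
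The result is another admissible graph.
The number of choices is at least
\[
\frac{sn}2-T-2(2s+T)\cdot2s\ge\frac{sn}4,
\]
and each graph arises in at most $(2s)^2$ ways.
Hence $\Pr[ij\in G]\le4s^2/(sn/4)=16p$.

So an entry query discovers a new observed position with probability at most $16p$.
A sample from a row or column can close a cycle only by returning a new edge whose other endpoint lies on an edge of $E^+$.
There are at most $T$ such endpoints, so this has probability at most $T\cdot16p/(s/2)=32T/n$.
A union bound over the $T$ queries proves the lemma.
\end{proof}

\subsection{Proofs of the streaming lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
We follow \cite{GPW17} and process each set of the partition separately.
Let $\mathcal{R}$ be what remains of the set.
Choose a largest $I\subseteq D$, possibly empty, for which some $x$ has $Q(X_I=x\mid\mathcal{R})\ge(2/|\Sigma|)^{|I|}$.
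Make $\mathcal{R}\cap\{X_I=x\}$ a cell, remove it, and repeat.
The maximality of $I$ gives \eqref{eqn:dense}.

The cell has measure at most $|\Sigma|^{-|I|}$, so $Q(\mathcal{R})\le2^{-|I|}$.
Applying this at the first step with $|I|>4S$, we see that the cells with $|I|>4S$ have total measure at most $2^S2^{-4S}$.
Each pair $(I,x)$ is used at most once for each original set.
Since $n\le2^S$, the number of cells with $|I|\le4S$ is at most $2^S(3n^3)^{4S}\le2^{S+20S^2}$.
Those of measure below $2^{-24S^2}$ have total measure at most $2^{S-4S^2}\le2^{-3S}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $q:=4S$.
The number of signs is $M\le2nr\le2^q$.
Expand the product in \eqref{eqn:factor} as $F=1+\sum_{\ell\ge1}F_\ell$, where $F_\ell$ collects the terms that use $\ell$ samples.

Each $2A_e^\dep$ is a quadratic form in $z$ whose coefficients have absolute sum at most $1$, and each of its monomials determines $e$.
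By \eqref{eqn:dense}, given $\ell$ samples outside $I$ take given positions with conditional probability at most $(2/n^2)^\ell$.
So $F_\ell$ is a form of degree $2\ell$ with coefficients at most $(2m/n^2)^\ell/\ell!$ in absolute value.
By Lemma~\ref{lem:forms} and $h\le\sqrt n$,
\[
\Big\|\max_{z'}|F_\ell(z')|\Big\|_q\le\frac{(2m/n^2)^\ell}{\ell!}\,(64\,\ell Srn)^\ell\le\Big(\frac{128e\,mSr}n\Big)^\ell .
\]
The sum over $\ell\ge2$ is at most $\const\cdot(mSr/n)^2$, which is the third term of the claimed bound.
The same lemma gives the second term:
\[
\Big\|\max_{z'}|F_1(z')-F_1(z)|\Big\|_q\le\const\cdot\frac m{n^2}\,h\sqrt{Srn}.
\]

It remains to bound $\|F_1\|_q$.
We have $F_1=\sum_eG_e\cdot2A_e^\dep$, where
\[
G_e:=\sum_{s\in D\setminus I}\E_Q\big[Y_s\,\mathbf{1}\{e_s=e\}\mid\mathcal{X}\big].
\]
By \eqref{eqn:dense}, $|G_e|\le m/n^2$.
Moreover $\sum_e|G_e|=\E_Q[Z\mid\mathcal{X}]$ for $Z:=\sum_{s\in D\setminus I}Y_s\sign(G_{e_s})$.
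Under $Q$, this is a sum of at most $m$ independent symmetric variables in $[-1,1]$.
For every $t>0$, Jensen's inequality and regularity give
\[
t\,\E_Q[Z\mid\mathcal{X}]\le\log\frac{\E_Qe^{tZ}}{Q(\mathcal{X})}\le\frac{t^2m}2+24S^2\log2 .
\]
Optimizing $t$ yields $\sum_e|G_e|\le6S\sqrt m$.
Distinct monomials are orthonormal, so $\|F_1\|_2^2\le\sum_eG_e^2\le6Sm^{3/2}/n^2$.
By Imported Theorem~\ref{thm:bonami}, $\|F_1\|_q\le\const\cdot S^{3/2}m^{3/4}/n$, which is the first term.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tame}]
It suffices to show that the mean over $z$ of the product of all factors $1+2Y_sA^\sh_{e_s}$ and $1+2Y_sA^\dep_{e_s}$ of the batch equals the mean of the product of the shallow factors alone.
Expand the product.
Each term selects at most one link from each sample, and the selected links form a graph on the signs.
This graph is a forest, because the positions form a forest.

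A term has nonzero mean only if every sign of positive level has even degree, so all leaves have level $0$.
Suppose such a term selects a link of a deep sample.
That link lies on a path between two leaves.
The path rises from level $0$ to level at least $3$ and returns, so it has at least six edges.
It projects to a path with at least six edges among the positions, contradicting tameness.
\end{proof}

\subsection{Proofs of the quantum lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
Normalize $\|\bv{b}\|=1$.
Let $\bv{x}:=\bv{B}_0^+\bv{b}$, which is a multiple of $\bv{x}^*$ with $\|\bv{x}\|\ge1$.
Take $P$ from Imported Theorem~\ref{thm:qsvt} with $s=\sigma/2$ and $\zeta=\delta\sigma$, and put $g:=4P/\sigma$.
Then $|g|\le4/\sigma$ on $[0,1]$, and $|1-tg(t)|\le4\delta$ on $[\sigma/2,1]$.
With $\bv{E}:=\bv{B}-\bv{B}_0$ and $\tilde{\bv{x}}:=g(\bv{B}^\T)\bv{b}$, we have
\[
\bv{x}-\tilde{\bv{x}}=\big(\bv{I}-g(\bv{B}^\T)\bv{B}\big)\bv{x}+g(\bv{B}^\T)\bv{E}\bv{x}.
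\]
The last term has norm at most $4\delta\|\bv{x}\|$.

By Weyl's inequality, every singular value of $\bv{B}$ is at most $\delta\sigma$ or at least $\sigma/2$.
Let $\boldsymbol{\Pi}$ project onto the right singular vectors of the first kind.
The matrix $\bv{I}-g(\bv{B}^\T)\bv{B}$ has norm at most $2$ on the range of $\boldsymbol{\Pi}$, and at most $4\delta$ on its orthogonal complement.
Write $\bv{x}=\bv{B}_0^\T\bv{y}$ with $\|\bv{y}\|\le\|\bv{x}\|/\sigma$.
Then
\[
\|\boldsymbol{\Pi}\bv{x}\|\le\|\boldsymbol{\Pi}\bv{B}^\T\bv{y}\|+\|\bv{E}\|\|\bv{y}\|\le2\delta\|\bv{x}\|.
\]
Altogether $\|\bv{x}-\tilde{\bv{x}}\|\le12\delta\|\bv{x}\|$.
So $\mathcal{D}_{\tilde{\bv{x}}}$ is within $24\delta\le\varepsilon/4$ of $\mathcal{D}_{\bv{x}^*}$ in total variation.

Apply the block encoding of $P(\bv{B}^\T)$ to $\bv{b}$ and measure.
This returns a sample from $\mathcal{D}_{\tilde{\bv{x}}}$ with heralded success probability $(\sigma\|\tilde{\bv{x}}\|/4)^2\ge\sigma^2/64$.
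After $O(\sigma^{-2}\log(1/\varepsilon))$ attempts, the probability that all have failed is at most $\varepsilon/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:evolve}]
For a sample $(i,j,Y)$, let $\bv{h}:=nY(\bv{e}_i\bv{e}_{n+j}^\T+\bv{e}_{n+j}\bv{e}_i^\T)$.
Then $\E\bv{h}=\bv{H}$, $\E\bv{h}^2\preceq n\bv{I}$, and $\|\bv{H}\|\le1$.
Apply the two-level rotation $e^{\mathrm{i}\tau\bv{h}/N}$ for each of the $N$ samples, and let $\bv{W}$ be the product.

For real $y$ we can write $e^{\mathrm{i}y}-1-\mathrm{i}y=y\,\rho(y)\,y$ with $|\rho(y)|\le1/2$.
By the Cauchy--Schwarz inequality,
\[
\big\|\E e^{\mathrm{i}\tau\bv{h}/N}-e^{\mathrm{i}\tau\bv{H}/N}\big\|\le\frac{\|\E\bv{h}^2\|+\|\bv{H}\|^2}{2N^2}\le\frac n{N^2}.
\]
The factors are independent and their means are contractions, so the $N$ errors add.
For a controlled version, control each rotation.
For $\bv{b}\bv{1}^\T$, use $b_i$ in place of $Y$.
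\end{proof}

\end{document}
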